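\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bess}{\mathrm{Bess}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{From eigenvalue expansions to gap probabilities, by way of the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bothner's transition asymptotics for the Fredholm determinants $\det(I-\gamma K)|_{L^2(J)}$ of the Airy and Bessel kernels, valid as $J$ grows and $\gamma\uparrow1$ across any finite number of Stokes curves. We compute the eigenvalues of $K$ first. They are expressed through the singular values of a restriction map on a subspace of the Hardy space, and one contour shift reduces these to the smallest eigenvalue of a moment matrix of fixed size. The same argument covers both kernels and slightly improves the error terms. As in the original proof, the expansions at $\gamma=1$ are taken from the literature.
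\end{abstract}

\maketitle

\section{Introduction and statement of results}

Near a soft or a hard edge of the spectrum, the eigenvalues of a large Hermitian random matrix are described by the Airy kernel or by the Bessel kernel of order $a>-1$,
\begin{align}
K_{\Ai}(x,y)&=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}, & J_{\Ai}&=(s,\infty),\quad s<0,\label{Aik}\\
K_{\Bess}^{(a)}(x,y)&=\frac{J_a(\sqrt x)\sqrt y\,J_a'(\sqrt y)-\sqrt x\,J_a'(\sqrt x)J_a(\sqrt y)}{2(x-y)}, & J_{\Bess}&=(0,s),\quad s>0.\label{Bek}
\end{align}
Each kernel defines a non-negative trace-class operator $K$ on $L^2(J)$, and the determinant
\[
D(J;\gamma)=\det(I-\gamma K)\big|_{L^2(J)}
\]
generates the probabilities of finding a given number of points in $J$, see \cite{TW,TW2}. Let $1>\lambda_0(J)\geq\lambda_1(J)\geq\ldots$ be the eigenvalues of $K$. Writing $\gamma=1-\e^{-v}$, we have
\begin{equation}\label{product}
D(J;\gamma)=D(J;1)\prod_{i=0}^{\infty}\big(1+\e^{-v}\mu_i\big),\qquad \mu_i=\frac{\lambda_i(J)}{1-\lambda_i(J)}.
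\end{equation}
As $J$ grows, each $\mu_i$ becomes exponentially large. The asymptotics of $D(J;\gamma)$ therefore change whenever $v$ falls below one of the values $\ln\mu_i$, and this produces a family of Stokes curves.\smallskip

For the sine kernel the behavior of $\mu_i$ goes back to Fuchs \cite{Fu}, and Bothner, Deift, Its and Krasovsky inserted it into \eqref{product} to obtain the transition asymptotics \cite[Theorem 1.12]{BDIK}. For \eqref{Aik} and \eqref{Bek}, Tracy and Widom \cite{TW,TW2} found the corresponding formul\ae\ by a formal WKB analysis of commuting differential operators; see also Slepian \cite{S} for the equivalent problem for the finite Hankel transform. Bothner treated the first Stokes curve of the Airy kernel in \cite{B2}, and all curves of both kernels in \cite{B}. The proof in \cite{B} starts from the determinant. For each kernel it carries out a nonlinear steepest descent analysis with Hermite or Laguerre parametrices, removes a pole from the resulting problem, and integrates a differential identity from one Stokes curve to the next. The eigenvalues are recovered at the end. Dai, Yao and Zhai \cite{DYZ} later applied this strategy to the confluent hypergeometric kernel.\smallskip

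Here we obtain the $\mu_i$ directly from the max-min principle, so that the determinant can be read off from \eqref{product}.

\subsection{Results for the Airy and Bessel kernel}
For $\chi\in\mathbb R$ let $p=p(\chi)$ be the least non-negative integer with $p>\chi+\frac12$. Empty products equal $1$.

\begin{theo}\label{Airymain}
Let $\chi\in\mathbb R$ and $t=(-s)^{3/2}$. There is $t_0=t_0(\chi)$ such that, uniformly for $t\geq t_0$ and $v\geq\frac23\sqrt2\,t-\chi\ln t$,
\[
D(J_{\Ai};\gamma)=\eta_0\,\e^{s^3/12}|s|^{-\frac18}\prod_{i=0}^{p-1}\left(1+\frac{i!}{\sqrt\pi}\,2^{-\frac72i-\frac94}\,t^{-i-\frac12}\,\e^{\frac23\sqrt2\,t-v}\right)\Big(1+\cO\big(t^{-\frac12}\big)\Big).
\]
Here $\ln\eta_0=\frac1{24}\ln2+\zeta'(-1)$, and $\zeta$ is the Riemann zeta function.
\end{theo}

\begin{theo}\label{Besselmain}
Let $\chi\in\mathbb R$, $a>-1$ and $t=s^{1/2}$. There is $t_0=t_0(\chi,a)$ such that, uniformly for $t\geq t_0$ and $v\geq2t-(2\chi+a)\ln t$,
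\[
D(J_{\Bess};\gamma)=\tau_a\,\e^{-\frac s4+a\sqrt s}\,s^{-\frac{a^2}4}\prod_{i=0}^{p-1}\Big(1+d_i(a)\,t^{-2i-1-a}\,\e^{2t-v}\Big)\Big(1+\cO\big(t^{-1}\big)\Big).
\]
Here $d_i(a)=i!\,\Gamma(1+a+i)\,\pi^{-1}2^{-4i-2a-3}$ and $\tau_a=(2\pi)^{-a/2}G(1+a)$, with the Barnes function $G$.
\end{theo}

\begin{remark}
These statements contain the two main theorems of \cite{B}. The integer $p$ is the same there, and the error terms are the larger quantities
\[
\cO\big(t^{-\min\{p-\chi-\frac12,\frac12\}}\big)\qquad\text{and}\qquad\cO\big(\max\{t^{-2(p-\chi-\frac12)},\,t^{-1}\ln t\}\big).
\]
\end{remark}

We deduce both theorems from the following result, which \cite{B} obtains as a corollary with relative error $o(1)$.

\begin{theo}\label{eigen}
For fixed $n\in\mathbb Z_{\geq0}$ and $a>-1$, as $t\to\infty$,
\begin{align*}
1-\lambda_n(J_{\Ai})&=\frac{\sqrt\pi}{n!}\,2^{\frac72n+\frac94}\,t^{n+\frac12}\,\e^{-\frac23\sqrt2\,t}\Big(1+\cO\big(t^{-\frac12}\big)\Big),\\
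1-\lambda_n(J_{\Bess})&=\frac{1}{d_n(a)}\,t^{2n+1+a}\,\e^{-2t}\Big(1+\cO\big(t^{-1}\big)\Big).
\end{align*}
\end{theo}

\begin{remark}
Apart from textbook facts on Hardy spaces and on Airy and Bessel functions, we quote only the two classical gap expansions. By \cite[Theorem 1]{DIK} and \cite[Theorem 4]{DKV}, as $t\to\infty$,
\begin{equation}\label{gap}
\begin{aligned}
D(J_{\Ai};1)&=\eta_0\,\e^{s^3/12}|s|^{-\frac18}\big(1+\cO(t^{-1})\big),\\
D(J_{\Bess};1)&=\tau_a\,\e^{-\frac s4+a\sqrt s}s^{-\frac{a^2}4}\big(1+\cO(t^{-1})\big).
\end{aligned}
\end{equation}
The proof in \cite{B} also relies on these expansions. We use them only in the last line of Section \ref{final}. Theorem \ref{eigen} and the expansion of the ratio $D(J;\gamma)/D(J;1)$ do not depend on them.
\end{remark}

\subsection{A Hardy space extremal problem}
The kernels \eqref{Aik} and \eqref{Bek} reproduce spaces of entire functions, and the $\mu_n$ are the successive maxima of the mass of such a function on $J$ divided by its mass off $J$. A change of variables turns the denominator into the norm of the Hardy space $H^2$. The admissible functions become the fixed points in $H^2$ of an explicit unitary involution. The numerator concentrates at one point, so it essentially sees only a few Taylor coefficients there. The central step, Proposition \ref{half}, shows that for these coefficients the fixed point constraint costs exactly a factor $\frac12$, up to $\cO(t^{-1})$. What is left is Laplace's method.\smallskip

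The idea of comparing two Hermitian forms by turning one of them into a Hardy norm is due to Szeg\H{o} \cite{Sz}, and was used for Hankel matrices by Widom and Wilf \cite{WW}. Lemma \ref{repro} is a Paley--Wiener theorem of a known type, cf.\ \cite{G,dB}; we prove it in the form we need. The linear equation in the proof of Proposition \ref{half} is of the kind familiar from the Marchenko equation of inverse scattering. The functions $\theta$ and $w$ below occur, in another coordinate, in the $g$-functions of \cite{B}. Finally, the use of \eqref{product} together with a trace bound follows \cite{BDIK,B}.

\subsection{Outline of paper}
Section \ref{part1} derives an exact variational formula for $\mu_n$. Section \ref{part2} establishes the factor $\frac12$. Theorem \ref{eigen} is proved in Section \ref{extract}, and Theorems \ref{Airymain} and \ref{Besselmain} in Section \ref{final}.

\section{Hardy space analysis associated with $K_{\Ai}$ and $K_{\Bess}^{(a)}$ -- part 1}\label{part1}

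In this section $s$ is fixed, and constants may depend on it.

\subsection{Preliminary transformations}
We set $a=0$ in the Airy case and use the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & \Omega & \theta(z) & b & z_0 & c\\ \hline
\text{Airy} & \mathbb R & z-\frac23z^3 & \infty & 2^{-1/2} & \frac23\sqrt2\\
\text{Bessel} & (0,\infty) & z & 1 & 1 & 2
\end{array}
\]
The function $2\theta$ is odd, and its maximum $c$ between $0$ and $b$ is attained only at $z_0$. For $\Re z\geq0$ put, with principal branches,
\[
y(z)=s(1-z^2),\qquad w(z)=\frac{z_0-z}{z_0+z},\qquad m(z)=z^{\frac12}(1+z)^a\,\e^{-t\theta(z)}.
\]
The map $y$ sends $(0,b)$ onto $J$, and each half of the imaginary axis onto $\Omega\setminus J$.\smallskip

We equip $L^2(\im\mathbb R)$ with the norm $\|f\|^2=\int_{\mathbb R}|f(\im u)|^2\d u$. It is the orthogonal sum of the Hardy spaces $H^2_+$ and $H^2_-$ of the right and left half-plane. We recall, see \cite{Du}, that for $f\in H^2_\pm$ and $\xi>0$,
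\begin{equation}\label{hardy}
|f(\pm\xi+\im u)|^2\leq\frac{\|f\|^2}{4\pi\xi},\qquad
\int_{\mathbb R}|f(\pm\xi+\im u)|^2\d u\leq\|f\|^2,\qquad
\int_0^\infty|f(\pm\xi)|^2\d\xi\leq\frac12\|f\|^2.
\end{equation}
The last bound is the Fej\'er--Riesz inequality. An orthonormal basis of $H^2_+$ is given by
\[
e_j(z)=\sqrt{\frac{z_0}{\pi}}\;\frac{w(z)^j}{z+z_0},\qquad j\in\mathbb Z_{\geq0}.
\]

Two operators will be needed. The first is the restriction map
\[
S:H^2_+\to L^2\big((0,b);\d\nu\big),\qquad \d\nu=2\,\e^{2t\theta(z)}|w(z)|^a\,\d z.
\]
The density of $\nu$ is bounded, except for an integrable singularity at $z=1$ when $a<0$. Hence $S$ is bounded, by the first and third inequality in \eqref{hardy}. The second operator acts on $L^2(\im\mathbb R)$ by
\begin{equation}\label{U}
(Uf)(z)=\frac{m(z)}{m(-z)}f(-z)=\im\,\mathrm{sgn}(\Im z)\,\rho(z)f(-z),\qquad
\rho(z)=\Big(\frac{1+z}{1-z}\Big)^a\e^{-2t\theta(z)}.
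\end{equation}
It is unitary and $U^2=I$, so it is self-adjoint. We define
\[
\cV=\big\{f\in H^2_+:\ Uf=f\big\},\qquad
\cW=\big\{F\text{ entire}:\ m\cdot(F\circ y)\in H^2_+\big\}.
\]

\begin{lem}\label{transfer}
The map $F\mapsto f=m\cdot(F\circ y)$ is a bijection from $\cW$ onto $\cV$, and
\begin{equation}\label{norms}
\int_{\Omega\setminus J}|F(y)|^2|y|^a\d y=|s|^{1+a}\|f\|^2,\qquad
\int_J|F(y)|^2|y|^a\d y=|s|^{1+a}\|Sf\|^2.
\end{equation}
In particular, $\cW$ is a closed subspace of $L^2(\Omega;|y|^a\d y)$.
\end{lem}

\begin{proof}
If $F\in\cW$, then $Uf=f$ because $F\circ y$ is even. Conversely, let $f\in\cV$ and extend $zf(z)/m(z)$ from $\Re z>0$ to $\Re z<0$ as an odd function. Since $z/m(z)$ is continuous for $\Re z\geq0$, both halves attain their boundary values in $L^2_{\mathrm{loc}}(\im\mathbb R)$. These values agree because $Uf=f$. By Morera's theorem the extension is entire. Being odd, it equals $zF(y(z))$ with $F$ entire.

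For \eqref{norms}, note that $|y|^a|\d y|=2|s|^{1+a}|z|\,|1-z^2|^a|\d z|$. The factor $|z|\,|1-z^2|^a$ equals $|m|^2$ on the imaginary axis, which covers $\Omega\setminus J$ twice, and it equals $|m|^2\e^{2t\theta}|w|^a$ on $(0,b)$. The last assertion holds because $\cV$ is closed and $S$ is bounded.
\end{proof}

\subsection{Variational identity}
In the Airy case let $\phi=\Ai$, $\psi=\Ai'$, and
\[
\tilde\phi(y)=\mp\,\e^{\mp2\pi\im/3}\Ai\big(\e^{\mp2\pi\im/3}y\big)\quad\text{for }\pm\Im y>0,\qquad\tilde\psi=\tilde\phi'.
\]
In the Bessel case let $\kappa=(-y)^{1/2}$ and, in terms of the modified Bessel functions,
\[
\phi=\kappa^{-a}I_a(\kappa),\qquad\psi=\tfrac12\kappa^{1-a}I_a'(\kappa),\qquad
\tilde\phi=\frac{\kappa^aK_a(\kappa)}{\pi\im},\qquad\tilde\psi=\frac{\kappa^{1+a}K_a'(\kappa)}{2\pi\im}.
\]
In both cases $\phi,\psi$ are entire functions of $y$, and $\tilde\phi,\tilde\psi$ are analytic off $\overline\Omega$. For $x,y\in\Omega$ we have
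\[
K(x,y)=|xy|^{\frac a2}k(x,y),\qquad k(x,y)=\frac{\phi(x)\psi(y)-\psi(x)\phi(y)}{x-y}.
\]
The connection formul\ae\ and Wronskians in \cite[\S\S9.2, 10.27, 10.28]{NIST} give
\begin{equation}\label{jump}
\tilde\phi_+-\tilde\phi_-=|y|^a\phi,\quad\tilde\psi_+-\tilde\psi_-=|y|^a\psi\quad\text{on }\Omega,\qquad
\phi\tilde\psi-\psi\tilde\phi=-\frac1{2\pi\im},
\end{equation}
where $\pm$ denotes the boundary values from above and below. Next let $y=y(z)$ with $z\to\infty$ in $\Re z\geq0$. Then $\frac23y^{3/2}=-t\theta(z)+\cO(z^{-1})$ in the Airy case, and $\kappa=t\theta(z)+\cO(z^{-1})$ in the Bessel case. The large argument expansions in \cite[\S\S9.7, 10.40]{NIST} therefore give
\begin{equation}\label{growth}
|\phi(y)|+|\psi(y)|=\cO\big(|z|/|m(z)|\big),\qquad|\tilde\phi(y)|+|\tilde\psi(y)|=\cO\big(|m(z)|\big).
\end{equation}

\begin{lem}\label{repro}
The kernel $k$ is the kernel of the orthogonal projection of $L^2(\Omega;|y|^a\d y)$ onto $\cW$.
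\end{lem}

\begin{proof}
By \eqref{growth} we have $m(z)k(x,y(z))=\cO\big((1+|z|)^{-1}\big)$ for $\Re z\geq0$, locally uniformly in $x\in\mathbb C$. So $k(x,\cdot)$ belongs to $\cW$ and depends continuously on $x$ in norm. Since $k$ is real on $\Omega\times\Omega$, it remains to show that
\begin{equation}\label{rep}
\int_\Omega k(x,y)F(y)|y|^a\d y=F(x),\qquad F\in\cW,
\end{equation}
and by continuity we may assume $x\notin\mathbb R$. Integrate
\[
y\mapsto\frac{\phi(x)\tilde\psi(y)-\psi(x)\tilde\phi(y)}{x-y}\,F(y)
\]
over the boundary of $\{|y-s|<|s|R^2\}\setminus\overline\Omega$. By \eqref{jump}, the pole at $y=x$ contributes $F(x)$, and the two sides of $\Omega$ yield the left side of \eqref{rep} as $R\to\infty$. In the Bessel case the endpoint $y=0$ contributes nothing, because there $\tilde\phi$ and $\tilde\psi$ are $\cO\big(|y|^{\min\{a,0\}}\ln|y|\big)$ and $a>-1$.

On the circle write $y=y(z)$ with $z=R\e^{\im\alpha}$, $|\alpha|<\frac\pi2$, and let $f=m\cdot(F\circ y)$. By \eqref{growth} and \eqref{hardy}, the integrand is
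\[
\cO\big(R^{-2}|f(z)|\big)=\cO\big(R^{-2}(R\cos\alpha)^{-1/2}\big).
\]
As $|\d y|=2|s|R^2\d\alpha$, the circle contributes $\cO(R^{-1/2})$. This proves \eqref{rep}.
\end{proof}

For a bounded operator $X$ and $n\geq0$, define the singular values
\[
\sigma_n(X)=\sup_{\dim E=n+1}\ \inf_{0\neq f\in E}\frac{\|Xf\|}{\|f\|},\qquad\text{so that}\qquad|\sigma_n(X)-\sigma_n(Y)|\leq\|X-Y\|.
\]

\begin{prop}\label{exact}
For all $n\geq0$ we have $\mu_n=\sigma_n(S|_{\cV})^2$.
\end{prop}

\begin{proof}
Let $T$ be the restriction map from $\cW$ to $L^2(J;|y|^a\d y)$. By Lemma \ref{repro}, the operator $K$ is unitarily equivalent to $TT^*$, so $\lambda_n=\sigma_n(T)^2$. By Lemma \ref{transfer} this reads
\[
\lambda_n=\sup_{\substack{E\subset\cV\\ \dim E=n+1}}\ \inf_{0\neq f\in E}\frac{\|Sf\|^2}{\|f\|^2+\|Sf\|^2}.
\]
Now apply the increasing function $\lambda\mapsto\lambda/(1-\lambda)$.
\end{proof}

\section{Hardy space analysis associated with $K_{\Ai}$ and $K_{\Bess}^{(a)}$ -- part 2}\label{part2}

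From now on $n$ is fixed, $t$ is large, and constants depend only on $n$ and $a$. Let $\cE=\mathrm{span}\{e_0,\ldots,e_n\}$. This space does not depend on $t$.

\subsection{Contour shift}

\begin{lem}\label{shift}
For $q\in\cE$ and $r\in H^2_-$,
\[
|\langle Uq,q\rangle|\leq Ct^{-1}\|q\|^2,\qquad
|\langle Uq,r\rangle|\leq Ct^{-\frac12}\|q\|\,\|r\|,\qquad
\langle Ur,r\rangle\geq-\tfrac12\|r\|^2.
\]
\end{lem}

\begin{proof}
By density we may assume that $r$ is rational. Let each of $f,g$ be either $q$ or $r$. The only pole of $q$ is at $-z_0<-\frac12$. Hence $\Phi(z)=f(-z)\overline{g(-\bar z)}$ is analytic and $\cO(z^{-2})$ in the strip $0\leq\Re z\leq\frac12$. The function $\rho$ from \eqref{U} is analytic in this strip as well. There we have $1\leq|1+z|/|1-z|\leq3$ and $\Re\theta(z)\geq\frac12\Re z$; in the Airy case the latter follows from $\Re\theta(\xi+\im u)=\xi-\frac23\xi^3+2\xi u^2$. Thus
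\begin{equation}\label{rho}
|\rho(z)|\leq3^{|a|}\e^{-t\Re z},\qquad0\leq\Re z\leq\tfrac12.
\end{equation}
By \eqref{U},
\[
\langle Uf,g\rangle=\int_0^{\im\infty}\rho\,\Phi\,\d z+\int_0^{-\im\infty}\rho\,\Phi\,\d z.
\]
Deform the two paths so that they run from $0$ to $\frac12$ and then to $\frac12\pm\im\infty$. On the line $\Re z=-\frac12$ the $L^2$ norm of $r$ is at most $\|r\|$ by \eqref{hardy}, and that of $q$ is at most $C\|q\|$ since $\cE$ is finite-dimensional. So \eqref{rho} and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
\langle Uf,g\rangle=2\int_0^{\frac12}\rho(\xi)\,f(-\xi)\,\overline{g(-\xi)}\,\d\xi+\cO\big(\e^{-t/2}\|f\|\,\|g\|\big).
\end{equation}
For $0<\xi\leq\frac12$ we have $|q(-\xi)|\leq C\|q\|$ and, by \eqref{hardy}, $|r(-\xi)|\leq\xi^{-1/2}\|r\|$. Together with \eqref{rho} and \eqref{key}, this yields the first two estimates. The third holds because $\rho(\xi)>0$, so that the integral in \eqref{key} is non-negative for $f=g=r$.
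\end{proof}

\subsection{The projection onto $\cV$}
Let $P$ and $P_-$ denote the orthogonal projections of $L^2(\im\mathbb R)$ onto $\cV$ and $H^2_-$.

\begin{prop}\label{half}
Uniformly for $q\in\cE$, we have $\|Pq\|^2=\big(\frac12+\cO(t^{-1})\big)\|q\|^2$.
\end{prop}

\begin{proof}
By Lemma \ref{shift}, the self-adjoint operator $I+P_-U$ on $H^2_-$ is bounded below by $\frac12$, and $\|P_-Uq\|\leq Ct^{-1/2}\|q\|$. Hence there is $r\in H^2_-$ with
\[
r+P_-Ur=-P_-Uq,\qquad\|r\|\leq2Ct^{-\frac12}\|q\|.
\]
Put $f=\frac12(I+U)(q+r)$. Then $Uf=f$, and $P_-f=0$ by the choice of $r$. So $f\in\cV$. Moreover,
\[
q-f=\tfrac12(I-U)(q+r)-r,
\]
and both terms on the right are orthogonal to $\cV$. Therefore $f=Pq$. Since $\langle r,q\rangle=0$, we obtain
\[
\|Pq\|^2=\langle f,q\rangle=\tfrac12\|q\|^2+\tfrac12\langle Uq,q\rangle+\tfrac12\langle r,Uq\rangle.
\]
By Lemma \ref{shift}, the last two terms are $\cO(t^{-1}\|q\|^2)$.
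\end{proof}

\section{Extraction of eigenvalue asymptotics}\label{extract}

\subsection{Laplace's method}
Take $w=w(z)$ as the variable on $(0,b)$. It ranges over $\Delta=(-1,1)$ in the Airy case and over $\Delta=(0,1)$ in the Bessel case. Write $2\theta(z)=c-\varphi(w)$. From $z=z_0(1-w)/(1+w)$ we find, as $w\to0$,
\[
\varphi(w)=4\sqrt2\,w^2+\cO(w^3)\quad\text{(Airy)},\qquad\varphi(w)=4w+\cO(w^2)\quad\text{(Bessel)}.
\]
Outside any neighborhood of $w=0$, the function $\varphi$ has a positive lower bound on $\Delta$. Since $|\d w|=2z_0(z+z_0)^{-2}\d z$, Laplace's method gives, for fixed $j$ and $l$,
\begin{equation}\label{laplace}
\langle Se_j,Se_l\rangle=\frac{\e^{ct}}\pi\int_\Delta w^{j+l}|w|^a\e^{-t\varphi(w)}\d w
=\frac{\e^{ct}}\pi\,\delta^{j+l+1+a}\big(\beta_{j+l}+\cO(\delta)\big),
\end{equation}
with $\delta$ and $\beta_j$ as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
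 & \delta & \beta_j & h_n\\ \hline
\text{Airy} & (4\sqrt2\,t)^{-1/2} & \int_{\mathbb R}x^j\e^{-x^2}\d x & n!\,\sqrt\pi\,2^{-n}\\
\text{Bessel} & (4t)^{-1} & \int_0^\infty x^{j+a}\e^{-x}\d x & n!\,\Gamma(1+a+n)
\end{array}
\]
The last column lists the squared norms of the monic Hermite and Laguerre polynomials \cite[\S18.3]{NIST}. The matrix $B=(\beta_{j+l})_{j,l=0}^n$ is positive definite, and $h_n$ is the ratio of $\det B$ to its leading principal minor of order $n$. Hence $(B^{-1})_{nn}=1/h_n$.

\begin{lem}\label{model}
Let $\Pi$ be the orthogonal projection of $H^2_+$ onto $\cE$, and put $N=\pi^{-1}h_n\,\delta^{2n+1+a}\e^{ct}$. Then
\[
\sigma_n(S\Pi)^2=N\big(1+\cO(\delta)\big),\qquad\|S(I-\Pi)\|^2=\cO(\delta^2N).
\]
\end{lem}

\begin{proof}
The number $\sigma_n(S\Pi)^2$ is the smallest eigenvalue $\|M^{-1}\|^{-1}$ of the Gram matrix $M=(\langle Se_j,Se_l\rangle)_{j,l=0}^n$. With $\Lambda=\mathrm{diag}(1,\delta,\ldots,\delta^n)$, formula \eqref{laplace} gives
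\[
M^{-1}=\pi\e^{-ct}\delta^{-1-a}\,\Lambda^{-1}\big(B^{-1}+\cO(\delta)\big)\Lambda^{-1}=N^{-1}\big(\mathrm{diag}(0,\ldots,0,1)+\cO(\delta)\big).
\]
This proves the first claim.

For the second, let $f\in H^2_+$ be orthogonal to $\cE$ with $\|f\|=1$. Then $f=w^{n+1}g$, where $g\in H^2_+$ and $\|g\|=1$. On the part of $(0,b)$ where $|w|\leq\frac12$, the first inequality in \eqref{hardy} gives $|f|\leq C|e_{n+1}|$. This part contributes at most $C^2\|Se_{n+1}\|^2$ to $\|Sf\|^2$, which is $\cO(\delta^2N)$ by \eqref{laplace}. Where $|w|>\frac12$, we have $\d\nu\leq C\e^{c't}\d z$ with some $c'<c$. By the Fej\'er--Riesz inequality this part contributes $\cO(\e^{c't})$, which is smaller.
\end{proof}

\subsection{Proof of Theorem \ref{eigen}}
The finite rank operator $X=S\Pi|_{\cV}$ has the adjoint $P\Pi S^*$. By Proposition \ref{half},
\[
\|X^*g\|^2=\big(\tfrac12+\cO(t^{-1})\big)\|\Pi S^*g\|^2
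\]
uniformly in $g$. Singular values are unchanged by taking adjoints, and $t^{-1}=\cO(\delta)$. So Lemma \ref{model} yields
\[
\sigma_n(X)^2=\big(\tfrac12+\cO(t^{-1})\big)\,\sigma_n(S\Pi)^2=\tfrac12N\big(1+\cO(\delta)\big).
\]
By Proposition \ref{exact} and the second part of Lemma \ref{model},
\[
\big|\sqrt{\mu_n}-\sigma_n(X)\big|\leq\|S(I-\Pi)\|=\cO\big(\delta\sqrt N\,\big).
\]
We conclude that
\begin{equation}\label{mu}
\mu_n=\hat\mu_n\big(1+\cO(\delta)\big),\qquad
\hat\mu_n=\frac{h_n}{2\pi}\,\delta^{2n+1+a}\e^{ct}=
\begin{cases}
\dfrac{n!}{\sqrt\pi}\,2^{-\frac72n-\frac94}\,t^{-n-\frac12}\,\e^{\frac23\sqrt2\,t}&\text{(Airy)},\\[2ex]
d_n(a)\,t^{-2n-1-a}\,\e^{2t}&\text{(Bessel)}.
\end{cases}
\end{equation}
Since $1-\lambda_n=(1+\mu_n)^{-1}$, Theorem \ref{eigen} follows.\qed

\section{Proof of Theorems \ref{Airymain} and \ref{Besselmain}}\label{final}

Constants now depend only on $\chi$ and $a$. We split the product \eqref{product} at $i=p$.\smallskip

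For $i<p$, the quotient $(1+\e^{-v}\mu_i)/(1+\e^{-v}\hat\mu_i)$ lies between $1$ and $\mu_i/\hat\mu_i$. By \eqref{mu} it equals $1+\cO(\delta)$, uniformly in $v$.\smallskip

For the remaining factors we need the trace of $K$. On the diagonal,
\[
K_{\Ai}(x,x)=\Ai'(x)^2-x\Ai(x)^2,\qquad
K_{\Bess}^{(a)}(x,x)=\tfrac14\big(J_a^2-J_{a+1}J_{a-1}\big)(\sqrt x).
\]
The first function is integrable at $+\infty$ and is $\cO(|x|^{1/2})$ at $-\infty$. The second is integrable at $0$ and is $\cO(x^{-1/2})$ at $+\infty$. Thus $\mathrm{tr}\,K=\cO(t)$ in both cases. For $i>p$ we have $\mu_i\leq\lambda_i/(1-\lambda_{p+1})=(1+\mu_{p+1})\lambda_i$. Hence, by \eqref{mu} and since $t\delta^2=\cO(1)$,
\[
\sum_{i\geq p}\mu_i\leq\mu_p+(1+\mu_{p+1})\,\mathrm{tr}\,K=\cO\big((1+t\delta^2)\hat\mu_p\big)=\cO(\hat\mu_p).
\]
The assumed lower bounds on $v$ give
\[
\e^{-v}\hat\mu_p=\cO\big(t^{\chi-p-\frac12}\big)\quad\text{(Airy)},\qquad
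\e^{-v}\hat\mu_p=\cO\big(t^{2(\chi-p-\frac12)}\big)\quad\text{(Bessel)}.
\]
Both quantities are $\cO(t^{-1})$, because $p>\chi+\frac12$. It follows that
\[
1\leq\prod_{i\geq p}\big(1+\e^{-v}\mu_i\big)\leq\exp\Big(\e^{-v}\sum_{i\geq p}\mu_i\Big)=1+\cO(t^{-1}).
\]
Altogether, uniformly in the stated range of $v$,
\[
D(J;\gamma)=D(J;1)\prod_{i=0}^{p-1}\big(1+\e^{-v}\hat\mu_i\big)\,\big(1+\cO(\delta)\big).
\]
Here $\delta$ is a constant multiple of $t^{-1/2}$ in the Airy case and of $t^{-1}$ in the Bessel case. Inserting \eqref{gap} completes the proof of both theorems.\qed

\end{document}
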